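\documentclass[11pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem*{defi}{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\midb}{\binom{n}{\lfloor n/2\rfloor}}

\begin{document}

\title{Shattered sets give degree bounds on\\ induced forbidden subposet problems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $P$ be a poset of height $h$ in which each element is comparable with at most $\Delta$ elements.
We show that a family of subsets of $[n]$ with no induced copy of $P$ has at most $Ch\Delta\bigl(1+\frac{\log|P|}{\log n}\bigr)\midb$ members, where $C$ is an absolute constant.
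So for posets of bounded degree, the constant in the theorem of Methuku and P\'alv\"olgyi does not depend on the size of the poset, even if that size is polynomial in $n$.
For bounded height, the dependence on $\Delta$, $|P|$ and $n$ is optimal.
The proof uses shattered sets to pass from the family to a down-set, and then embeds $P$ into the down-set by a weighted counting argument.
\end{abstract}

\section{Introduction}
This paper asks which features of a poset $P$ govern the size of the families of subsets of $[n]:=\{1,\ldots,n\}$ that avoid it.
We write $h(P)$ for the height of $P$, the size of its longest chain.
The {\em degree} $\Delta(P)$ is the largest number of elements comparable with a single element, counting that element itself.
Thus $h(P)\le\Delta(P)\le|P|$.
We prove the following.

\begin{thm}\label{mainthm}
There is an absolute constant $C$ such that for every $n\ge2$ and every poset $P$, a family of subsets of $[n]$ with no induced copy of $P$ has size at most
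$$C\,h(P)\,\Delta(P)\left(1+\frac{\log|P|}{\log n}\right)\midb .$$
\end{thm}

The proof has two halves, which are linked by the following notion.
A {\em potential} on a finite nonempty set $R$ is a function $\varphi:2^R\to[0,\infty)$ that does not increase when elements are added to a set, and that satisfies
$$\varphi(A)-\frac1{|R|}\sum_{x\in R}\varphi(A\cup\{x\})\le1\qquad\text{for every }A\subseteq R.$$
Its {\em support} is the family of sets $A$ with $\varphi(A)>0$.
The first half produces a potential from any family with large {\em Lubell mass} $\ell(\F):=\sum_{F\in\F}1/\binom n{|F|}$.

\begin{lem}\label{family2potential}
Let $h,r$ be positive integers, and let $\F\subseteq2^{[n]}$ consist of sets of size at most $n/2$ and satisfy $\ell(\F)\ge1000hr$.
Then there are a set $R$ with $|R|\ge n/2$ and a potential $\varphi$ on $R$ with $\varphi(\emptyset)\ge r/6$ such that $\F$ contains an induced copy of every subfamily of the support of $\varphi$ that has height at most $h$.
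\end{lem}

The second half finds a poset of small degree in the support of any potential.

\begin{thm}\label{potential2poset}
Let $P$ be a poset of degree $\Delta$, let $m$ be a positive integer, and let $\varphi$ be a potential on $R$. If
$$\varphi(\emptyset)\ge6m\Delta\qquad\text{and}\qquad\left(\frac{|R|}{4m\Delta}\right)^m\ge4|P|^2,$$
then the support of $\varphi$ contains an induced copy of $P$.
\end{thm}

The remainder of this section reviews earlier work, derives Theorem \ref{mainthm} from these two statements, and collects the facts we need about shattered sets.
Lemma \ref{family2potential} is proved in Section \ref{sec:lemma} and Theorem \ref{potential2poset} in Section \ref{sec:theorem}.
Section \ref{sec:concluding} contains the lower bounds and an open problem.

\numberwithin{thm}{section}
\setcounter{thm}{0}
\subsection{Forbidden weak subposets}
\begin{defi}
A {\em weak copy} of $P$ in $\F$ is given by an injection $\alpha:P\to\F$ such that $p\le q$ implies $\alpha(p)\subseteq\alpha(q)$.
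The largest size of a family $\F\subseteq2^{[n]}$ with no weak copy of $P$ is denoted by $La(n,P)$.
\end{defi}

Sperner \cite{Sper} and Erd\H os \cite{Erd} determined this function for chains, and it follows that $La(n,P)\le(|P|-1)\midb$ for every $P$.
Bukh \cite{Bukh} showed that the asymptotic constant is $h(P)-1$ when the Hasse diagram of $P$ is a tree.
The following general bound depends on the size of $P$ only logarithmically.

\begin{thm}[Gr\'osz-Methuku-Tompkins \cite{GMT}]
If $P$ has height $h$ and $n$ is large enough, then
$$La(n,P)=O\left(h\log\left(\frac{|P|}h+2\right)\right)\midb .$$
\end{thm}

Unions of middle levels were long expected to be asymptotically extremal for every $P$.
Ellis, Ivan and Leader \cite{EIL} refuted this with a construction from linear algebra, and Tompkins \cite{Tompkins} recently refuted it for the diamond.

\subsection{Forbidden induced subposets}
\begin{defi}
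The copy given by $\alpha$ is {\em induced} if $\alpha(p)\subseteq\alpha(q)$ holds only when $p\le q$.
The largest size of a family $\F\subseteq2^{[n]}$ with no induced copy of $P$ is denoted by $La^{\#}(n,P)$.
\end{defi}

Boehnlein and Jiang \cite{BJ} carried Bukh's theorem over to induced copies.
Lu and Milans \cite{LM} proved $La^{\#}(n,P)=O(|P|)\midb$ for posets of height two.
They, and independently Katona, conjectured the following, which was proved by means of forbidden hypermatrices.

\begin{thm}[Methuku-P\'alv\"olgyi \cite{MP}]
For each poset $P$ there is a constant $C_P$ with $La^{\#}(n,P)\le C_P\midb$ for all $n$.
\end{thm}

M\'eroueh \cite{Mer} strengthened this to a bound on the Lubell mass.
The constants from both proofs are typically at least exponential in $|P|$.
For bounded height, Tomon obtained a polynomial one.

\begin{thm}[Tomon \cite{Tomon}]
If $P$ has height $h$ and $n$ is large enough, then $La^{\#}(n,P)\le|P|^{c_h}\midb$, where $c_h=2^{O(h\log h)}$.
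\end{thm}

These general bounds grow with $|P|$ even when the degree is bounded.
In Theorem \ref{mainthm} the size of $P$ plays no role once $n\ge|P|$, as the constant is then at most $2Ch\Delta\le2C\Delta^2$.
For example, a family with $O_\Delta(1)\midb$ members, for a large enough implied constant, contains {\em every} poset of degree $\Delta$ on at most $n$ elements.

No family has more than $2^n\le2\sqrt n\midb$ members.
Up to this trivial bound, Theorem \ref{mainthm} is tight for bounded height.

\begin{thm}\label{lowerbound}
There is an absolute constant $c>0$ such that for all $\Delta\ge4$, $k\ge\Delta^6$ and $n\ge2$, some poset $P$ of height two, degree at most $\Delta$ and size at most $k$ satisfies
$$La^{\#}(n,P)\ge c\,\min\left\{\sqrt n,\ \Delta\left(1+\frac{\log k}{\log n}\right)\right\}\midb .$$
\end{thm}

Our upper bound also holds for the Lubell mass, in the following form.

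\begin{thm}\label{lubell}
Let $P$ have height $h$ and degree $\Delta$, and let $m$ be a positive integer with $\left(\frac n{8m\Delta}\right)^m\ge4|P|^2$.
If $\F\subseteq2^{[n]}$ has no induced copy of $P$, then $\ell(\F)<72000\,hm\Delta$.
\end{thm}
\begin{proof}
Suppose that $\ell(\F)\ge72000hm\Delta$.
Complementing all sets and reversing the order of $P$ changes none of the parameters.
So we may assume that the members of size at most $n/2$ carry at least half of the mass.
Apply Lemma \ref{family2potential} to these members with $r=36m\Delta$.
The resulting potential satisfies the assumptions of Theorem \ref{potential2poset}, so its support contains an induced copy of $P$.
This copy has height $h$, so $\F$ contains one as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
Let $m=\lceil2\log(4|P|^2)/\log n\rceil\le5+4\log|P|/\log n$.
If $8m\Delta\ge\sqrt n$, then $|\F|\le2^n\le16m\Delta\midb$.
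Otherwise $\left(\frac n{8m\Delta}\right)^m\ge n^{m/2}\ge4|P|^2$, and we use Theorem \ref{lubell} together with $|\F|\le\ell(\F)\midb$.
\end{proof}

\subsection{Shattered sets}
A family $\G\subseteq2^X$ {\em shatters} a set $D\subseteq X$ if every subset of $D$ has the form $G\cap D$ with $G\in\G$.
A {\em down-set} is a family that is closed under taking subsets.
We use two classical results. The first is obtained by down-shifting.

\begin{thm}[Alon \cite{Alon}, Frankl \cite{Frankl}]\label{shifting}
For every $\G\subseteq2^X$ there is an injection $G\mapsto G'\subseteq G$ defined on $\G$ whose image is a down-set consisting of sets shattered by $\G$.
\end{thm}

\begin{thm}[Bollob\'as-Thomason \cite{BT}]\label{threshold}
If a down-set contains an $\alpha_j$ fraction of the $j$-subsets of $X$, then $\alpha_j\le\alpha_r^{j/r}$ whenever $1\le r\le j\le|X|$.
\end{thm}

Together they show that a family of large Lubell mass shatters most small sets.

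\begin{claim}\label{shatter}
Suppose that $\G\subseteq2^X$ has Lubell mass $\lambda>0$ in $2^X$, and that $1\le r\le|X|$.
Then the fraction of $r$-subsets of $X$ not shattered by $\G$ is at most $2r/\lambda$.
\end{claim}
\begin{proof}
Complementation does not change which sets are shattered, so we may assume that the members of size at most $|X|/2$ have mass at least $\lambda/2$.
Apply Theorem \ref{shifting} to these members.
Replacing a set of size at most $|X|/2$ by a subset cannot decrease its contribution to the mass, so the resulting down-set has mass at least $\lambda/2$.
Let $\alpha_j$ be its density in level $j$.
If $\alpha_r=1$, we are done. Otherwise Theorem \ref{threshold} gives
$$\frac\lambda2\le\sum_j\alpha_j\le\sum_{j\ge0}\alpha_r^{\lfloor j/r\rfloor}=\frac r{1-\alpha_r}.\qedhere$$
\end{proof}

\section{Proof of Lemma \ref{family2potential}}\label{sec:lemma}
We will cut a chain into intervals and place the elements of the poset in successive intervals.
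Embeddings of this shape go back to Kierstead and Trotter \cite{KT} and to Axenovich and Walzer \cite{AW}.
Finding members of $\F$ with prescribed traces is also the aim of the pivots in \cite{LM,Mer}.

Note that $r\le n/2$, since $1000r\le\ell(\F)\le n/2+1$.
Let $z_1,z_2,\ldots$ be independent uniformly random elements of $[n]$, and let $Z_j=\{z_1,\ldots,z_j\}$.

\begin{defi}
A {\em window} is a pair $(B,G)$ with $B\subseteq G\subseteq[n]$.
It {\em serves} a set $D\subseteq[n]$ if for every $S\subseteq D\setminus G$ there is an $F\in\F$ with $B\cup S\subseteq F\subseteq G\cup S$.
It is {\em good} if it serves $Z_r$ with probability at least $1/2$.
\end{defi}

If $(B,G)$ serves $D$, then it serves every subset of $D$, and $(B,G')$ serves $D$ for every $G'\supseteq G$.
In particular, a good window stays good when $G$ is enlarged.
We first show that a random chain meets few members of $\F$ before it completes a good window.

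\begin{claim}\label{onewindow}
Fix $B$ with $|B|\le n/2$, and let $\D$ be the family of sets $G\supseteq B$ such that $|G|\le n/2$ and $(B,G)$ is not good.
A uniformly random maximal chain from $B$ to $[n]$ contains on average at most $192r$ members of $\G:=\F\cap\D$.
\end{claim}
\begin{proof}
Let the chain be $B=X_0\subset X_1\subset\ldots\subset X_N=[n]$, and put $K=16r$.
For $X\supseteq B$, let $\lambda(X)$ be the expected number of members of $\G$ on a uniformly random maximal chain from $B$ to $X$.
This is the Lubell mass of $\{F\setminus B: F\in\G,\ F\subseteq X\}$ in $2^{X\setminus B}$.

We first count the members $F\in\G$ with $\lambda(F)<2K$, by an argument of Lu and Milans \cite{LM}.
Condition on the largest such member $F$ of the chain, if there is one.
The part of the chain below $F$ remains uniform, so the expected number of these members is at most $2K=32r$.

For the other members, define
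$$g_t=2^{-\lambda(X_t)/K},\qquad w_t=\mathbf 1[X_t\in\D]\cdot\max\{1/2-g_t,\,0\},\qquad W=\sum_{t=0}^N\E\,w_t^2 .$$
If $X_t\in\G$ and $\lambda(X_t)\ge2K$, then $w_t\ge1/4$.
So the expected number of such members is at most $16W$, and it is enough to prove $W\le10r$.
As $r\le n/2$, we have $w_t=0$ for $t>N-r$. All sums below are over $0\le t\le N-r$.

Let $U_t$ be the event that $(B,X_t)$ does not serve $X_{t+r}\setminus X_t$.
We estimate its probability in two ways.

First, condition on $X_t$ and suppose that $X_t\in\D$.
Then $X_{t+r}\setminus X_t$ is a uniformly random $r$-subset of $[n]\setminus X_t$, and it can be coupled with $Z_r$ so that it contains $Z_r\setminus X_t$.
Since $(B,X_t)$ is not good, $U_t$ has conditional probability at least $1/2$.

Second, condition on $X_{t+r}$ and suppose that $w_{t+r}>0$, so that $\lambda(X_{t+r})>K$.
Now $X_{t+r}\setminus X_t$ is a uniformly random $r$-subset of $X_{t+r}\setminus B$.
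If it is shattered by $\{F\setminus B: F\in\G,\ F\subseteq X_{t+r}\}$, then $(B,X_t)$ serves it.
By Claim \ref{shatter}, $U_t$ has conditional probability at most $2r/K=1/8$.

Write $a_+=\max\{a,0\}$.
Since $w_t^2\le2w_{t+r}^2+2(w_t-w_{t+r})_+^2$, the two estimates give
\begin{equation}\label{eq:twoways}
\frac W2\le\sum_t\E\bigl[w_t^2\mathbf 1_{U_t}\bigr]\le\frac W4+2\sum_t\E\,(w_t-w_{t+r})_+^2 .
\end{equation}
By the definition of $w_t$,
$$(w_t-w_{t+r})_+^2\le\tfrac14\,\mathbf 1[X_t\in\D,\ X_{t+r}\notin\D]+(g_t-g_{t+r})^2 .$$
Once the chain leaves $\D$, it never returns, so the indicator equals $1$ for at most $r$ values of $t$.

Next, $\E[\lambda(X_t)\mid X_{t+r}]$ is the conditional expectation of the number of members of $\G$ among $X_0,\ldots,X_t$, so it is at most $\lambda(X_{t+r})$.
Jensen's inequality gives $\E[g_t\mid X_{t+r}]\ge g_{t+r}$, and hence
$$\E(g_t-g_{t+r})^2\le\E\,g_t^2-\E\,g_{t+r}^2 .$$
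As $0\le g_t\le1$, the sum of the right-hand sides telescopes to at most $r$.
Therefore \eqref{eq:twoways} yields $W/4\le2(r/4+r)$, that is, $W\le10r$.
\end{proof}

Now take a uniformly random maximal chain of $2^{[n]}$, and let $G_0=\emptyset$.
Given $G_{i-1}$, let $G_i$ be the first set of the chain that strictly contains $G_{i-1}$, has size at most $n/2$, and makes $(G_{i-1},G_i)$ good.
If there is no such set, stop and put $b=i-1$.

Given the chain up to $G_{i-1}$, its continuation is uniform.
By Claim \ref{onewindow}, the part that starts at $G_{i-1}$ and ends just before $G_i$ (or at $[n]$, if there is no $G_i$) contains on average at most $192r+1\le200r$ members of $\F$.
The whole chain contains on average $\ell(\F)$ members, so
$$1000hr\le\ell(\F)\le200r\,\E[b+1].$$
We can therefore fix a chain for which $b\ge4h$.

Let $\Sigma$ be the family of sets that are served by at least $h$ of the windows $(G_{i-1},G_i)$, $1\le i\le b$.
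It is a down-set.
The number of windows serving $Z_r$ is at most $b$ and has mean at least $b/2$.
So it is at least $b/4\ge h$ with probability at least $1/3$, that is, $\Prob(Z_r\in\Sigma)\ge1/3$.
Define
$$\psi(A)=\sum_{j=0}^{r-1}\Prob(A\cup Z_j\in\Sigma).$$
Then $\psi$ does not increase when elements are added, $\psi(\emptyset)\ge r/3$, and $\psi(A)>0$ implies $A\in\Sigma$.
For a uniformly random $x\in[n]$ we have
$$\psi(A)-\E\,\psi(A\cup\{x\})=\mathbf 1[A\in\Sigma]-\Prob(A\cup Z_r\in\Sigma)\le1 .$$
Let $R=[n]\setminus G_b$, so that $|R|\ge n/2$.
The differences $\psi(A)-\psi(A\cup\{x\})$ are nonnegative, so their average over $x\in R$ is at most $2$.
Hence the restriction $\varphi$ of $\psi/2$ to $2^R$ is a potential with $\varphi(\emptyset)\ge r/6$.

Finally, let $\mathcal S$ be a subfamily of the support of $\varphi$ with height at most $h$.
For $S\in\mathcal S$, let $\rho(S)\le h$ be the size of the longest chain in $\mathcal S$ whose top is $S$.
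Let $i(S)$ be the index of the $\rho(S)$-th window that serves $S$, which exists because $S\in\Sigma$.
Since $S$ is disjoint from $G_b$, we can choose $F_S\in\F$ with
$$G_{i(S)-1}\cup S\subseteq F_S\subseteq G_{i(S)}\cup S .$$
Suppose that $S\subsetneq S'$.
Then $\rho(S)<\rho(S')$, and every window serving $S'$ also serves $S$.
Thus $i(S)<i(S')$, which gives $F_S\subseteq F_{S'}$.
Conversely, $F_S\cap R=S$, so $F_S\subseteq F_{S'}$ implies $S\subseteq S'$.
The sets $F_S$ therefore form an induced copy of $\mathcal S$.\qed

\section{Proof of Theorem \ref{potential2poset}}\label{sec:theorem}
We give each element of $P$ its own $m$ random points of $R$, and represent $q$ by the points of all $p\le q$.
The induction below follows the pattern of the proof of the local lemma \cite{EL} and of Rosenfeld's counting method \cite{Ros}; see also \cite{HP}.
The difference is that outcomes are weighted by the potential.
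As a result, we need to control the potential only on average, and not with high probability.

Let $V=P\times[m]$, and let $x_v$, $v\in V$, be independent uniformly random elements of $R$.
For $I\subseteq V$, write $x(I)=\{x_v: v\in I\}$.
For $q\in P$, let $V_q=\{p: p\le q\}\times[m]$.
Then $|V_q|\le m\Delta$, and each $v\in V$ lies in $V_q$ for at most $\Delta$ elements $q$.

For $p\not\le q$ and a map $\sigma:[m]\to V_q$, the event that $x_{(p,i)}=x_{\sigma(i)}$ for all $i\in[m]$ is called a {\em collision}.
It has probability $|R|^{-m}$, because $\{p\}\times[m]$ is disjoint from $V_q$.
Its {\em scope} is the set $(\{p\}\times[m])\cup\sigma([m])$, which has size at most $2m$.
There are at most $|P|^2(m\Delta)^m$ collisions in all.

The sets $x(V_q)$ satisfy $x(V_p)\subseteq x(V_q)$ whenever $p\le q$.
If this inclusion holds for some $p\not\le q$, then a collision occurs.
So it is enough to find an outcome with no collision in which $\varphi(x(V_q))>0$ for every $q$.

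For $I\subseteq V$ and $Q\subseteq P$, define
$$w(I,Q)=\mathbf 1[\text{no collision with scope inside }I\text{ occurs}]\cdot\prod_{q\in Q}\varphi\bigl(x(V_q\cap I)\bigr),\qquad T(I,Q)=\E\,w(I,Q).$$
The weight $w(I,Q)$ depends only on the variables indexed by $I$, and it does not increase when $I$ is enlarged.
We need $T(V,P)>0$.
Since $T(\emptyset,P)=\varphi(\emptyset)^{|P|}>0$, this follows from the next claim.

\begin{claim}\label{ratio}
For all $I\subseteq V$, $v\in V\setminus I$ and $Q\subseteq P$, we have $T(I\cup\{v\},Q)\ge\frac12T(I,Q)$.
\end{claim}
\begin{proof}
We use induction on $|I|$, for all $Q$ simultaneously.
Applying the induction hypothesis repeatedly, we get
\begin{equation}\label{eq:remove}
T(I\setminus J,Q')\le2^{|J|}\,T(I,Q')\qquad\text{for all }J\subseteq I\text{ and }Q'\subseteq P .
\end{equation}

First we show that
\begin{equation}\label{eq:dropq}
T(I,Q)\ge4\Delta\,T(I,Q\setminus\{q\})\qquad\text{for every }q\in Q .
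\end{equation}
Put $Q'=Q\setminus\{q\}$, and let $V_q\cap I=\{u_1,\ldots,u_s\}$, where $s\le m\Delta$.
Define
$$L_j=\varphi(\{x_{u_1},\ldots,x_{u_{j-1}}\})-\varphi(\{x_{u_1},\ldots,x_{u_j}\})\ge0 .$$
Since $\varphi$ is a potential, the average of $L_j$ over $x_{u_j}$ is at most $1$, whatever the values of the other variables.
The weight $w(I\setminus\{u_j\},Q')$ does not depend on $x_{u_j}$. So by \eqref{eq:remove},
$$\E\bigl[w(I,Q')L_j\bigr]\le\E\bigl[w(I\setminus\{u_j\},Q')L_j\bigr]\le T(I\setminus\{u_j\},Q')\le2\,T(I,Q').$$
As $w(I,Q)=w(I,Q')\bigl(\varphi(\emptyset)-\sum_jL_j\bigr)$, it follows that
$$T(I,Q)\ge(\varphi(\emptyset)-2m\Delta)\,T(I,Q')\ge4\Delta\,T(I,Q'),$$
which is \eqref{eq:dropq}.

Now we add $v$ to $I$. Write $A_q=x(V_q\cap I)$.
Let $\mathcal C$ be the set of collisions whose scope contains $v$ and lies inside $I\cup\{v\}$.
For numbers $0\le b_i\le a_i$ we have $\prod_i a_i-\prod_i b_i\le\sum_i(a_i-b_i)\prod_{j\ne i}a_j$.
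Hence, for every outcome,
\begin{equation}\label{eq:addv}
w(I,Q)-w(I\cup\{v\},Q)\le\sum_{q\in Q:\ v\in V_q}w(I,Q\setminus\{q\})\bigl(\varphi(A_q)-\varphi(A_q\cup\{x_v\})\bigr)+\sum_{E\in\mathcal C}w(I,Q)\mathbf 1_E .
\end{equation}

The first sum has at most $\Delta$ terms.
Averaging first over $x_v$ shows that the term of $q$ has expectation at most $T(I,Q\setminus\{q\})$.
By \eqref{eq:dropq}, the first sum has expectation at most $\frac14T(I,Q)$.

If $E\in\mathcal C$ has scope $J$, then $w(I\setminus J,Q)$ is independent of $E$. So by \eqref{eq:remove},
$$\E\bigl[w(I,Q)\mathbf 1_E\bigr]\le T(I\setminus J,Q)\,|R|^{-m}\le4^m|R|^{-m}\,T(I,Q).$$
The second sum thus has expectation at most $|P|^2(4m\Delta/|R|)^m\,T(I,Q)\le\frac14T(I,Q)$.
Taking expectations in \eqref{eq:addv} completes the induction.
\end{proof}

\section{Concluding Remarks and Lower Bounds}\label{sec:concluding}
We begin by showing that Theorem \ref{mainthm} is tight for posets of height two.

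\begin{proof}[Proof of Theorem \ref{lowerbound}]
The $t$ middle levels of $2^{[n]}$ contain $\Omega(\min\{t,\sqrt n\})\midb$ sets.
We give two ways to choose $P$ so that these levels contain no induced copy of it, and the theorem follows by taking the better one.

First let $P$ be the standard example, with elements $a_1,\ldots,a_\Delta,b_1,\ldots,b_\Delta$ and $a_i<b_j$ exactly when $i\ne j$.
Its degree is $\Delta$.
Given an induced copy $A_1,\ldots,A_\Delta,B_1,\ldots,B_\Delta$, pick $y_i\in A_i\setminus B_i$.
The points $y_3,\ldots,y_\Delta$ are distinct and lie in $B_2\setminus A_1$, while $A_1\subseteq B_2$.
So $|B_2|-|A_1|\ge\Delta-2$, and we may take $t=\Delta-2$.

Next let $u=\lfloor k/2\rfloor$ and $g=\Delta-3$.
Consider the bipartite graphs on two fixed classes of size $u$ that are unions of a fixed Hamilton path and $g$ perfect matchings.
Each such graph defines a poset of height two and degree at most $\Delta$.
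A graph arises from at most $\Delta^{gu}$ sequences of matchings.
Using $k\ge\Delta^6$, the number of graphs is therefore at least
$$\frac{(u!)^g}{\Delta^{gu}}\ge\left(\frac u{e\Delta}\right)^{gu}\ge k^{gu/2}.$$
An induced copy in $t$ consecutive levels determines the graph.
Up to a permutation of $[n]$, the copy is determined by the size of the first set on the path and the symmetric differences of consecutive sets, each of which has fewer than $t$ elements.
So at most $(n+1)^{2ut}$ of the graphs have such a copy.
Thus we may take any positive integer $t<\frac{g\log k}{4\log(n+1)}$, and $g\ge\Delta/4$.
\end{proof}

It is not enough to bound the number of elements on one side of each element.
Let $P_j$ consist of the subsets of $[j]$ of size at most two, so that every element has at most three others below it.
We use the construction of Ellis, Ivan and Leader \cite{EIL}.
Let $t=\lfloor\log_2j\rfloor$ and $d=\lfloor n/2\rfloor$, and label the points of $[n]$ by independent uniformly random vectors of $\mathbb F_2^d$.
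Let $\F$ consist of the sets of size in $(d-t,d]$ whose labels are linearly independent.
Each set of such a size belongs to $\F$ with probability more than $1/4$.

Suppose that $\F$ contains a copy of $P_j$ with least element $B$ and atoms $A_1,\ldots,A_j$.
The quotient of $\mathbb F_2^d$ by the span of the labels of $B$ has at most $2^{t-1}<j$ elements, so two atoms have the same label sum in it.
Their union then has dependent labels, although it lies inside a member of $\F$, a contradiction.
Hence $La^{\#}(n,P_j)\ge(t/4-o(1))\midb$, and the constant is unbounded as $j$ grows.

\medskip

Theorem \ref{lubell} also has a Ramsey consequence.
In any colouring of $2^{[n]}$ with $s$ colours, some colour class has Lubell mass greater than $n/s$.
Taking $m=\lceil\log(4|P|^2)/\log(2s)\rceil$, we find a monochromatic induced copy of $P$ as soon as $n\ge72000\,shm\Delta$.
So the $s$-colour Ramsey number of $P$ is
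$$O\left(s\,h(P)\,\Delta(P)\left(1+\frac{\log|P|}{\log(2s)}\right)\right).$$

\medskip

The one parameter for which we have no matching lower bound is the height.
It enters because each of the $h$ windows used in Section \ref{sec:lemma} has to shatter a whole set $x(V_q)$.
We have not been able to remove this factor, but we expect that it is unnecessary.

\begin{conj}
There is an absolute constant $C$ such that for every $n\ge2$ and every poset $P$,
$$La^{\#}(n,P)\le C\,\Delta(P)\left(1+\frac{\log|P|}{\log n}\right)\midb .$$
\end{conj}

Theorem \ref{mainthm} proves this for posets of bounded height.
In general, it would imply that for large $n$ the constant $C_P$ can be taken linear in $|P|$, a question raised by Tomon \cite{Tomon} that we leave open.

\end{document}
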